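\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Fb}{\bar F}
\newcommand{\tE}{\tilde E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Strongly Efficient Simulation and Exact Asymptotics\\ for Many-Server Loss Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the steady-state loss probability of the $GI/G/s$ loss system in the quality-driven regime, assuming only that interarrival and service times are positive and have finite means. We construct an unbiased estimator whose relative error stays bounded as $s\to\infty$, and we prove that the loss probability has the exact order $s^{-1/2}e^{-sI^*}$. For non-lattice interarrival times the normalized loss probability converges, and we give the limit in closed form whenever the service distribution is continuous. Previously, logarithmic efficiency and the exponent $I^*$ were known, under smoothness and tail conditions on both distributions.
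\end{abstract}

A loss system has $s$ servers and no waiting room, so a customer who finds every server busy is lost. If the arrival rate grows in proportion to $s$ and the load per server stays below one, losses are exponentially rare. Their frequency is given by Erlang's formula for Poisson arrivals, and by a formula of Tak\'acs (1962) for exponential service times. For general renewal arrivals and general service times one has to rely on asymptotics and simulation.

Glynn (1995) found the large deviations rate of the infinite-server queue, and Szechtman and Glynn (2002) turned it into an importance sampler. Blanchet, Glynn and Lam (2009) treated a slotted $M/G/s$ loss model. The closest work to this paper is Blanchet and Lam (2014). They identify the exponential decay rate $I^*$ of the $GI/G/s$ loss probability and give a logarithmically efficient algorithm, based on cycles from a measure-valued recurrent set. They assume that the interarrival times have exponential moments and satisfy steepness and growth conditions, and that the service times have a density whose hazard rate $r$ satisfies $yr(y)\to\infty$. Blanchet and Dong (2015) sample exactly from the steady state of the same system, without addressing rare events. Exact asymptotics are known for some infinite-server queues with conditionally Poisson input (Blom, De Turck and Mandjes (2016), Heemskerk and Mandjes (2019)).

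An unbiased estimator $Z$ of a probability $B_s\to0$ is logarithmically efficient if $\log EZ^2/\log B_s^2\to1$. This allows the number of replications needed for a given relative accuracy to grow like $e^{o(s)}$. The estimator is \emph{strongly efficient} if
\[
\limsup_{s\to\infty}EZ^2/B_s^2<\infty ,
\]
and then a bounded number of replications suffices. Optimal exponential tilting is not strongly efficient even for sums of i.i.d.\ variables; see Blanchet, Leder and Glynn (2009). To our knowledge, neither a strongly efficient estimator nor the order of the prefactor has been available for the $GI/G/s$ loss probability.

Our estimator combines several known devices. The sequential tilting of arrivals is that of Szechtman and Glynn (2002) and Blanchet and Lam (2014). We control the overshoot by extracting a Bernoulli part, a technique from local limit theory (McDonald (1979)). We remove the initialization bias by the randomization of Rhee and Glynn (2015), which Chen, Rhee and Zwart (2016) also combined with importance sampling. The coupling behind that step uses renovating events (Borovkov (1984)), much as in Blanchet and Dong (2015). The main new tool is an estimate, sharp up to a constant factor, for exponential functionals of a renewal process. It replaces both the G\"artner--Ellis limit and the diffusion approximation.

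Section 1 states the results and sets up the model. Section 2 describes the algorithm and Section 3 proves its efficiency. Section 4 derives the exact asymptotics. Constant service times need a separate short argument, given in Section 5. The appendix contains the technical proofs.

\section{Main Results and Contributions}

\subsection{Problem Formulation and Main Results}

The $s$-th system has $s$ servers, i.i.d.\ interarrival times distributed as $U/s$, and independent i.i.d.\ service times distributed as $V$. A departure that coincides with an arrival is processed first. Let $F$ be the distribution function of $V$ and $\Fb=1-F$. With $U$ and $V$ independent, our standing assumption is
\begin{equation}\label{A}
U,V>0\ \text{a.s.},\qquad EU=1/\lambda<\infty,\qquad \rho:=\lambda EV<1,\qquad P(V>U)>0 .
\end{equation}
The last condition only excludes a trivial case. If it fails, any $s$ interarrival times outlast any service time and nobody is lost. Let $B_s$ be the long-run fraction of lost customers, which exists for large $s$ by Lemma \ref{renov}.

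Define $\psi(b)$ for $b\ge0$ by $Ee^{-\psi(b)U}=e^{-b}$, and put
\[
h_z(t)=\log\big(1+(e^z-1)\Fb(t)\big),\qquad \Psi(z)=\int_0^\infty\psi(h_z(t))\,dt .
\]
Let $\theta>0$ solve $\Psi'(\theta)=1$ (see Lemma \ref{Psi}), and write
\[
h=h_\theta,\qquad I^*=\theta-\Psi(\theta),\qquad \sigma^2=\Psi''(\theta),\qquad \alpha_s=s^{-1/2}e^{-sI^*}.
\]
Throughout, $s$ is sufficiently large. The letters $c,C$ denote positive constants that do not depend on $s$ and may change from line to line.

\begin{thm}\label{main}
Assume \eqref{A}. Let $Z$ be the output of Algorithm 1, run with a parameter $\gamma\in(0,1)$ and modified as in Section 5 if $V$ is constant. The algorithm terminates almost surely, and:
\begin{enumerate}
\item[(i)] $c\,\alpha_s\le B_s\le C\alpha_s$.
\item[(ii)] $Z$ is unbiased for $B_s$, and its second moment is at most $CB_s^2$.
\item[(iii)] The expected number of customers generated is $O(s)$ if $V$ is bounded and $O(s\log s)$ if $V$ has an exponential moment. It is $O(s^{p/(p-1)})$ if $EV^p<\infty$ for some $p>2$ and $\gamma>1/(p-1)$.
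\end{enumerate}
\end{thm}

Call $U$ non-lattice if it is not concentrated on a set of the form $a+d\mathbb Z$.

\begin{thm}\label{exact}
Assume \eqref{A} and let $U$ be non-lattice. Then $B_s/\alpha_s$ converges to a limit $\Gamma\in(0,\infty)$. If $F$ is continuous, then
\begin{equation}\label{Gamma}
\Gamma=\sqrt{\frac{\psi'(\theta)}{\lambda e^\theta}}\cdot\frac1{(1-e^{-\theta})\,\sigma\sqrt{2\pi}}\cdot\left(1-\frac{\psi(\theta)}{(e^\theta-1)\psi'(\theta)}\right).
\end{equation}
\end{thm}

The first factor in \eqref{Gamma} accounts for non-Poisson arrivals. The second is the usual lattice factor of Bahadur--Rao type. The third is the probability that an arrival during an overflow of the infinite-server queue is actually lost. For Poisson arrivals $e^\theta=1/\rho$, $\sigma=1$ and $\Gamma=(2\pi)^{-1/2}$, in agreement with Erlang's formula. For lattice $U$ the limit can fail to exist (Remark \ref{lattice}).

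The conditions of Blanchet and Lam (2014) imply that $U$ is non-lattice, that $F$ is continuous and that $V$ has all moments. Under their conditions, therefore, \eqref{Gamma} holds and a fixed relative accuracy costs $s^{1+o(1)}$.

The orders in (iii) for unbounded $V$ match those of Blanchet and Dong (2015) for drawing a single stationary state of the infinite-server queue. We do not achieve linear cost in that case. If $V$ has no moment of order above two, we also have no bound on the expected cost of the unbiased estimator. Remark \ref{biased} gives a polynomial-time substitute whenever $EV^p<\infty$ for some $p>1$.

\subsection{The Rate Function and a Renewal Estimate}

The function $\psi$ is increasing and convex, with $\psi(0)=0$ and $\psi'\ge\psi'(0)=\lambda$. The tilted law
\[
Q_b(du)=e^{b-\psi(b)u}P(U\in du)
\]
has mean $1/\psi'(b)$. We write $\cL(a)=Ee^{-aU}$.

\begin{lemma}\label{Psi}
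$\Psi$ is finite and twice continuously differentiable on $(0,\infty)$, with $\Psi''>0$. The equation $\Psi'(\theta)=1$ has a unique positive root, and $I^*>0$.
\end{lemma}

Let $U_1,U_2,\dots$ be i.i.d.\ copies of $U$, and let $S_k=U_1+\dots+U_k$, with $S_0=0$. Call $g:\mathbb R\to[0,H]$ \emph{$H$-admissible} if it is non-increasing and $\int_0^\infty g<\infty$. For such $g$ put
\[
m_g(x)=E\exp\Big\{\sum_{k\ge1}g(x+S_k)\Big\},\qquad w_g(x)=\exp\Big\{\int_x^\infty\psi(g(u))\,du\Big\}.
\]

\begin{proposition}\label{key}
There is a constant $C$, depending only on $H$ and the law of $U$, such that $C^{-1}\le m_g(x)/w_g(x)\le C$ for all $H$-admissible $g$ and all $x$.
\end{proposition}

\subsection{The Coupled $GI/G/\infty$ System}

From now on time is measured in units of $1/s$, and customers are numbered backwards. Customer $k\ge0$ arrives at time $-S_k$ and needs service $sV_k$. In the infinite-server system with this input, he finds
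\[
X_k=\#\{i>k:\ sV_i>S_i-S_k\}
\]
customers present. The variable $X_k$ has the law of $X_0$ and is independent of $(U_i,V_i)_{i\le k}$. Conditioning on the arrivals gives $Ee^{zX_0}=m_g(0)$ with $g=h_z(\cdot/s)$. Hence
\begin{equation}\label{mgf}
ce^{s\Psi(z)}\le Ee^{zX_0}\le Ce^{s\Psi(z)},\qquad 0\le z\le2\theta .
\end{equation}

Let $\xi_n$ indicate that customer $0$ is lost when the loss system starts empty and customer $n$ is the first to arrive. The customers in any such system are also present in the infinite-server system, so $\xi_n=1$ implies $X_0\ge s$. Define
\[
t_j=\inf\Big\{t\ge0:\ s\int_t^\infty\Fb\le2^{-j}\Big\},\qquad \ell_j=\lceil2\lambda st_j\rceil+j^2,\qquad r_j=2j\ell_j\qquad(j\ge0).
\]

\begin{lemma}\label{renov}
There are events $E_j$, $j\ge1$, with $P(E_j)\le Cj2^{-j}$ and the following property. Outside $E_j$, some customer $k<r_j$ finds the same customers in service in all the loss systems started from customers $n\ge r_j$. Consequently $\xi_n$ is a.s.\ eventually equal to some $\xi$, and $B_s=E\xi$.
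\end{lemma}

Applying the same limit to every customer defines the stationary loss system.

\section{Simulation Methodology}

In Sections 2--4 we assume that $V$ is not constant, so that $\int_0^\infty F\Fb>0$. We estimate $E\xi$ directly. We first tilt the arrivals, then tilt the service times while steering $X_0$ to within $O(1)$ of $s$, and finally start the loss system at a random point in the past. Expectation under the algorithm is denoted by $\tE$. Put
\[
T=st_0,\qquad \eta(x)=h(x/s)\,1\{x<T\}.
\]
Note that $\eta(x)=\theta$ for $x\le0$.

\subsection{Tilting of Arrivals}

Fix $\epsilon>0$ with $q:=Q_\theta([\epsilon,\infty))>0$. Let $A_0<-T\le A_1$ be the two points of a stationary renewal process that straddle $-T$. Thus $A_1-A_0$ is a size-biased copy of $U$, and $-T$ is uniformly placed in this interval. For $i\ge1$, given the past, draw
\[
G_i=A_{i+1}-A_i\quad\text{from}\quad Q_{\eta(-A_i)} .
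\]
Let $N$ be the first $i\ge1$ such that either $A_i\ge\epsilon$, or $A_i\ge0$ and $G_i\ge\epsilon$. If $A_N\ge\epsilon$, put $W_1=0$. Otherwise the arrival at $A_N$ becomes customer $0$. We then set $S_k=A_N-A_{N-k}$ for $k\le N$, continue the sequence $S=(S_k)$ with untilted increments, and put
\[
W_1=\frac1{\lambda\epsilon q}\exp\Big\{\sum_{i=1}^{N-1}\big[\psi(\eta(-A_i))G_i-\eta(-A_i)+\eta(A_N-A_i)\big]\Big\}.
\]

\begin{lemma}\label{arr}
We have $W_1\le Ce^{s\Psi(\theta)}$ and $\tE N=O(T+1)$. For every $f\ge0$,
\[
\tE[W_1f(S)]=E\big[f(S)e^{\sum_{k\ge1}\eta(S_k)}\big].
\]
\end{lemma}

\begin{proof}
When $W_1>0$ we have $A_N\ge0$, so $\eta(A_N-A_i)\le\eta(-A_i)$. The function $x\mapsto\psi(\eta(-x))$ is non-decreasing. Hence the exponent is at most
\[
\int_{-T}^\epsilon\psi(\eta(-x))\,dx\le s\Psi(\theta)+\epsilon\psi(\theta).
\]
Each $G_i$ stochastically dominates $Q_\theta$, which gives the bound on $\tE N$.

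Let the chain $(A_i)$ run forever. At most one $i$ has $0\le A_i<\epsilon$ and $G_i\ge\epsilon$, and if there is one, it is $N$. Write $\tE[W_1f]$ as a sum over this $i$. Integrating out $G_i$ cancels the factor $1/q$. The first two terms in the exponent undo the tilting of $G_1,\dots,G_{i-1}$. Also $\eta(S_k)=0$ for $k\ge i$, because $S_i>T$. What remains is
\[
\frac1{\lambda\epsilon}\,E\sum_i1\{0\le A_i<\epsilon\}\,f(S^{(i)})\,e^{\sum_{k\ge1}\eta(S_k^{(i)})},\qquad S_k^{(i)}=A_i-A_{i-k},
\]
for a stationary renewal process of rate $\lambda$. The Campbell--Palm formula gives the claim.
\end{proof}

\subsection{Conditioning of Service Times}

Let $\kappa=\min\{k:S_k\ge T\}$, and call the customers $1\le k<\kappa$ \emph{recent}. Tilting by $\exp(\theta1\{sV_k>S_k\})$ makes customer $k$ present at time $0$ with probability
\[
p_k=e^{\theta-h(S_k/s)}\Fb(S_k/s).
\]
Since $1-p_k=e^{-h(S_k/s)}F(S_k/s)$, we have
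\begin{equation}\label{pk}
2\min(p_k,1-p_k)\ge p_k(1-p_k)\ge e^{-\theta}(F\Fb)(S_k/s).
\end{equation}

Declare each recent customer independently to be a \emph{coin} with probability $2\min(p_k,1-p_k)$. A recent customer who is not a coin is declared present if and only if $p_k>1/2$. Let $M$ be the number of coins and $R$ the number of customers declared present so far. Tossing the coins fairly would reproduce the probabilities $p_k$. Instead, draw an integer $\Delta$ from the law
\[
\pi_j=\tanh(\theta/2)\,e^{-\theta|j|},\qquad j\in\mathbb Z,
\]
and declare a uniformly chosen set of $s+\Delta-R$ coins present. Exactly $s+\Delta$ recent customers are then present. Put
\[
W_2=\binom M{s+\Delta-R}2^{-M}\,\frac{e^{-\theta(s+\Delta)}}{\pi_\Delta},
\]
with $W_2=0$ if no such set exists. Draw each recent $V_k$ from $F$ conditioned on its declared status, and all other $V_k$ from $F$.

Averaging over $\Delta$ restores the fair tosses, and the factor $e^{-\theta(s+\Delta)}$ undoes the tilt. So $\tE[W_2f\mid S]=e^{-\sum_{k\ge1}\eta(S_k)}E[f\mid S]$ for every functional $f\ge0$ of the input $(S_k,V_k)_{k\ge1}$. Together with Lemma \ref{arr} this gives
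\begin{equation}\label{unb}
\tE[W_1W_2f]=Ef .
\end{equation}

\subsection{The Algorithm}

Let $n_j=\kappa+r_j$ for $j\ge0$, and let $\pi'_j=(2^\gamma-1)2^{-\gamma j}$ for $j\ge1$.

\medskip\noindent\textbf{Algorithm 1}
\begin{enumerate}
\item Generate the arrivals and $W_1$ as in Section 2.1. If $W_1=0$, output $0$.
\item Generate the recent service times and $W_2$ as in Section 2.2. If $W_2=0$, output $0$.
\item Draw $J$ from $(\pi'_j)$, independently of everything else. Generate the input that is still missing for customers $1,\dots,n_J$ from the original laws.
\item Run the loss system from empty, starting at each of the customers $n_0$, $n_{J-1}$ and $n_J$. Output
\[
Z=W_1W_2\Big(\xi_{n_0}+\frac{\xi_{n_J}-\xi_{n_{J-1}}}{\pi'_J}\Big).
\]
\end{enumerate}

We count evaluations of $\Fb$, $\psi$ and $t_j$ as elementary operations. The same goes for draws from $U$, from its size-biased law, and from $F$ conditioned on an interval. A draw from $Q_b$ with $b\le\theta$ takes at most $e^\theta$ rejection steps on average. Each generated customer thus costs $O(1)$ operations on average, plus $O(\log s)$ for maintaining the list of departures.

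\section{Algorithmic Efficiency}

We bound the second moment from above and the loss probability from below. Both bounds use the following estimate. Let $u_0=\min(e^{-\theta},1-e^{-\theta})$. For $0\le u\le u_0$ and $T'\in\{T,\infty\}$,
\begin{equation}\label{coins}
E\exp\Big\{\sum_{k\ge1:\,S_k<T'}(h-uF\Fb)(S_k/s)\Big\}\le Ce^{s\Psi(\theta)-cus}.
\end{equation}
Indeed, $y\mapsto\log(1+(e^\theta-1)y)-uy(1-y)$ is non-decreasing on $[0,1]$ and vanishes at $0$. So $(h-uF\Fb)(x/s)1\{x<T'\}$ is $\theta$-admissible. Now apply Proposition \ref{key}, using $\psi'\ge\lambda$ and $\int_0^{t_0}F\Fb\ge\int_0^\infty F\Fb-1/s$.

\begin{thm}\label{upper}
$\tE Z=B_s$ and $\tE Z^2\le C\alpha_s^2$.
\end{thm}

\begin{proof}
The index $\kappa$ is a stopping time. Under $P$, the customers $k>\kappa$, seen from customer $\kappa$, therefore form a copy of the original input that is independent of $S_1,\dots,S_\kappa$. Let $E_j$ denote the events of Lemma \ref{renov} for this copy, and let $E_0$ be the sure event. Then $\xi_{n_j}=\xi_{n_{j-1}}$ outside $E_{j-1}$. Since $\sum_jP(E_j)<\infty$, we may use \eqref{unb} and Fubini's theorem to get $\tE Z=\lim_jE\xi_{n_j}=B_s$.

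Let $Y=\#\{k>\kappa:\ sV_k>T+S_k-S_\kappa\}$. At most $Y+1$ non-recent customers are present at time $0$. For each fixed $z>0$ we have $\psi(h_z)\le C_z\Fb$, so Proposition \ref{key} gives
\begin{equation}\label{Y}
Ee^{zY}\le C_z\exp\Big\{s\int_{t_0}^\infty\psi(h_z(t))\,dt\Big\}\le C_z' .
\end{equation}
If $Z\ne0$ then $X_0\ge s$, so $\Delta\ge-Y-1$ and $e^{-\theta\Delta}/\pi_\Delta\le Ce^{2\theta Y}$. The binomial probability in $W_2$ is at most $C(M+1)^{-1/2}$. With the bound on $W_1$ we obtain
\[
Z^2\le Ce^{s\Psi(\theta)-2\theta s}\,\frac{W_1}{M+1}\,e^{4\theta Y}\Big(1+\frac{1_{E_{J-1}}}{(\pi'_J)^2}\Big).
\]
By \eqref{pk},
\[
\tE\Big[\frac1{M+1}\,\Big|\,S\Big]=\int_0^1\tE[(1-v)^M\mid S]\,dv\le\int_0^1\exp\Big\{-vu_0\sum_{1\le k<\kappa}(F\Fb)(S_k/s)\Big\}dv .
\]
Now apply Lemma \ref{arr}, the independence noted above, and \eqref{coins}:
\[
\tE Z^2\le Ce^{2s\Psi(\theta)-2\theta s}\int_0^1e^{-cvs}\,dv\cdot\Big(Ee^{4\theta Y}+\sum_{j\ge1}\frac{E[e^{4\theta Y};E_{j-1}]}{\pi'_j}\Big).
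\]
Fix $\gamma'\in(\gamma,1)$. By \eqref{Y} and H\"older's inequality, $E[e^{4\theta Y};E_{j-1}]\le C(j2^{-j})^{\gamma'}$. So the last bracket is bounded. The integral is $O(1/s)$, and the theorem follows.
\end{proof}

\begin{thm}\label{lower}
$B_s\ge c\,\alpha_s$.
\end{thm}

We need a Fourier estimate, proved in the appendix. Fix $\delta\in(0,1)$ with $\int_0^\infty F(t-\delta)\Fb(t)\,dt>0$. This is possible because $V$ is not constant.

\begin{lemma}\label{fourier}
Let $f$ be non-decreasing, with $f=0$ on $(-\infty,-\delta s]$, $f(0)\le\theta/2$, and $f=z\in[3\theta/4,2\theta]$ on $(0,\infty)$. Let $\omega$ be real and measurable, with $\omega=0$ on $(-\infty,-\delta s]$ and $\omega=y$ on $(0,\infty)$. Put $g(x)=\log Ee^{f(sV-x)}$. Then, for $0\le x\le\delta s$,
\[
\Big|E\exp\Big\{\sum_{k\ge1}(f+\mathrm i\omega)(sV_k-x-S_k)\Big\}\Big|\le Cw_g(x)\,e^{-cs(1-\cos y)},
\]
where $c,C$ depend only on the laws of $U$ and $V$.
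\end{lemma}

The next lemma gives the order of the overflow probability of the infinite-server system. It also shows that overflows come in short clusters.

\begin{lemma}\label{three}
For all integers $j\ge-s/2$ and $K\ge0$, with constants independent of $j$ and $K$,
\begin{gather}
P(X_0\ge s+j)\le C\alpha_se^{-\theta j},\label{tailup}\\
P(X_0\ge s)\ge c\,\alpha_s,\label{taillow}\\
\sum_{k>K}P(X_0\ge s,\ X_k\ge s,\ sV_k>S_k-s)\le C(e^{-cK}+e^{-cs})\,\alpha_s.\label{pair}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{tailup}.} Apply Lemma \ref{fourier} with $f=\theta1_{(0,\infty)}$, $\omega=y1_{(0,\infty)}$ and $x=0$. Fourier inversion gives $P(X_0=n)\le Cs^{-1/2}e^{s\Psi(\theta)-\theta n}$. Sum this over $n\ge s+j$.

\emph{Proof of \eqref{taillow}.} Let $dP^\theta=e^{\theta X_0}dP/Ee^{\theta X_0}$. By \eqref{mgf} and $\Psi'(\theta)=1$, we have $E^\theta e^{\pm(X_0-s)/\sqrt s}\le C$. Hence $E^\theta(X_0-s)^2\le Cs$.

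Under $P^\theta$ and given $S$, the variable $X_0$ is a sum of independent Bernoulli$(p_k)$ variables, with mean $\mu$ and variance $v$, say. Thus $E^\theta[(\mu-s)^2+v]\le Cs$. By \eqref{mgf}, \eqref{pk} and \eqref{coins}, $P^\theta(v<cs)\to0$ if $c$ is small. So with $P^\theta$-probability at least $1/2$ we have $|\mu-s|\le C\sqrt s$ and $cs\le v\le Cs$.

For sums of independent Bernoulli variables, Platonov's local limit theorem (see Pitman (1997)) states that
\[
\sup_n\Big|\sqrt v\,P(\text{sum}=n)-(2\pi)^{-1/2}e^{-(n-\mu)^2/(2v)}\Big|\le C_0/\sqrt v
\]
with a universal $C_0$. It extends to infinite sums of finite mean by truncation. Therefore $P^\theta(X_0=s)\ge c/\sqrt s$, and \eqref{mgf} gives \eqref{taillow}.

\emph{Proof of \eqref{pair}.} Condition on $(U_i,V_i)_{i\le k}$ and write $S_k=s\tau$. Let $A$ be the number of customers among $1,\dots,k$ present at time $0$. Then
\[
\frac\theta2(X_0+X_k)=\frac\theta2A+\sum_{i>k}f(sV_i-S_i),\qquad f=\frac\theta2\big(1_{(-s\tau,\infty)}+1_{(0,\infty)}\big).
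\]
Let $g(x)=\log Ee^{f(sV-x)}$. For $t\ge\tau$ put $a=P(t-\tau<V\le t)$ and $b=F(t-\tau)+e^\theta\Fb(t)\ge1-a$. Then
\begin{align*}
e^{h(t)+h(t-\tau)}-e^{2g(st)}&=(b+a)(b+e^\theta a)-(b+e^{\theta/2}a)^2\\
&=(e^{\theta/2}-1)^2ab\ \ge\ c\,a(1-a).
\end{align*}
Since $\psi$ is convex and $\psi'\ge\lambda$, it follows that
\[
\psi(g(st))\le\tfrac12\psi(h(t))+\tfrac12\psi(h(t-\tau))-c\,a(1-a).
\]
Let $V'$ be an independent copy of $V$. Then $a(1-a)\ge P(V'\le t-\tau<V\le t)$, so
\[
\int_\tau^\infty a(1-a)\,dt\ge E\min\big(\tau,(V-V')^+\big)\ge c\min(\tau,1).
\]
Write $m,w$ for the functions associated with $h(\cdot/s)$, so that $w(0)=e^{s\Psi(\theta)}$. We have shown that
\[
w_g(S_k)\le e^{s\Psi(\theta)}\big(w(S_k)/w(0)\big)^{1/2}e^{-c\min(S_k,s)} .
\]

If $\tau\le\delta$, apply Lemma \ref{fourier} with $x=S_k$ and $\omega=(2y/\theta)f$. Invert, using $\int_{-\pi}^\pi e^{-cs(1-\cos2y)}dy\le Cs^{-1/2}$, and sum the resulting geometric series. If $\tau>\delta$, use Chernoff's bound and Proposition \ref{key}, and spend half of the last exponent to produce $s^{-1/2}$. In both cases the conditional probability of $\{X_0+X_k\ge2s\}$ is at most
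\[
C\alpha_s\,e^{\theta A/2}\big(w(S_k)/w(0)\big)^{1/2}e^{-c\min(S_k,s)} .
\]

Multiply by $1\{sV_k>S_k-s\}$ and integrate out $V_k$, which changes $A$ by at most one. Then apply the Cauchy--Schwarz inequality. By Proposition \ref{key},
\[
E[e^{\theta A}w(S_k)]\le CE[e^{\theta A}m(S_k)]=Cm(0)\le Cw(0).
\]
So the $k$-th term in \eqref{pair} is at most $C\alpha_s(EG(S_k)^2)^{1/2}$, where $G(x)=\Fb(x/s-1)e^{-c\min(x,s)}$. The function $G\le1$ is non-increasing, and $P(S_k<k/(2\lambda))\le e^{-ck}$ by Chernoff's bound. Hence
\[
(EG(S_k)^2)^{1/2}\le2e^{-ck}+e^{-cs}\Fb\big(k/(2\lambda s)-1\big).
\]
Summing over $k>K$ and using $EV<\infty$ proves \eqref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
If $X_0\ge s$, then in the stationary loss system either customer $0$ is lost or one of the customers counted by $X_0$ was lost. A lost customer $k$ has $X_k\ge s$. By \eqref{taillow} and \eqref{pair},
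\[
c\,\alpha_s\le P(X_0\ge s)\le(K+1)B_s+C(e^{-cK}+e^{-cs})\alpha_s .
\]
Take $K$ fixed and large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{upper} and \ref{lower} and Jensen's inequality give
\[
c\,\alpha_s^2\le B_s^2\le\tE Z^2\le C\alpha_s^2 .
\]
This proves (i) and (ii). The number of customers generated is at most $N+2+r_J$. It is a.s.\ finite, with mean
\[
O\Big(1+st_0+s\sum_{j\ge1}j2^{-\gamma j}t_j\Big).
\]
In the three cases of (iii), $t_j$ is respectively $O(1)$, $O(j+\log s)$ and $O((s2^j)^{1/(p-1)})$.
\end{proof}

\begin{remark}\label{biased}
For fixed $j\ge1$ consider $Z_j=W_1W_2\xi_{n_j}$. The proof of Theorem \ref{upper}, with $\gamma'=3/4$, gives $\tE Z_j^2\le C\alpha_s^2$ and
\[
|\tE Z_j-B_s|\le\big(\tE[W_1^2W_2^2|\xi_{n_j}-\xi|]\big)^{1/2}\le C2^{-j/3}B_s .
\]
This estimator uses $O(sjt_j+j^3)$ customers on average. If $EV^p<\infty$ for some $p>1$, averaging copies of $Z_j$ therefore achieves relative root mean square error $\varepsilon$ in expected time polynomial in $s$ and $1/\varepsilon$.
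\end{remark}

\section{Exact Asymptotics}

We first show that, up to a negligible error, a loss occurs exactly when the infinite-server system is at or above level $s$ and sets a local record. Let
\[
\cR_K=\{X_0\ge s\text{ and }X_0>X_k\text{ for }1\le k\le K\}.
\]

\begin{lemma}\label{record}
$\limsup_{s\to\infty}|B_s-P(\cR_K)|/\alpha_s\le Ce^{-cK}$, with constants independent of $K$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the event that $S_K<s$ and that customers $1,\dots,K$ are all present at time $0$ in the infinite-server system. We have $X_0\le K+X_K$. Also $\mathcal G$ is independent of $X_K$, and $P(\mathcal G)\to1$. So \eqref{tailup} gives
\begin{equation}\label{good}
P(X_0\ge s,\ \mathcal G^c)\le P(X_K\ge s-K,\ \mathcal G^c)=o(\alpha_s).
\end{equation}
Both $\{\xi=1\}$ and $\cR_K$ imply $X_0\ge s$. By \eqref{pair} and \eqref{good}, it suffices to show that they coincide when $\mathcal G$ holds and no $k>K$ has both $X_k\ge s$ and $sV_k>S_k-s$.

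In that case every lost customer $k>K$ has left the infinite-server system by time $-s<-S_K$. Let $Y_j$ be the number of lost customers among $j+1,\dots,K$. Customer $j\le K$ finds $X_j-Y_j\le s$ busy servers, and is lost exactly when equality holds. Hence $Y_K=0$ and $Y_{j-1}=\max(Y_j,X_j-s+1)$. Therefore
\[
Y_0=\max_{1\le j\le K}(X_j-s+1)^+ ,
\]
and customer $0$ is lost if and only if $X_0-s\ge Y_0$. This is the event $\cR_K$.
\end{proof}

To evaluate $P(\cR_K)$ we need the following refinement of Proposition \ref{key}, proved in the appendix.

\begin{proposition}\label{limit}
Let $U$ be non-lattice. Let $g_s$ be $H$-admissible functions with $g_s(x)\to b>0$ for every $x$, and put $x_s(a)=\inf\{x\ge0:\psi(g_s(x))\le a\}$. Suppose that for almost every $a\in(0,\psi(b))$, the functions $g_s(x_s(a)+\cdot)$ converge a.e.\ to a profile $\hat g_a$ that is constant near $+\infty$.

Then $m_{g_s}(0)/w_{g_s}(0)$ converges to a positive limit that depends on the sequence only through $b$ and the profiles. If $\psi(\hat g_a)\equiv a$ for almost every $a$, the limit is $(\psi'(b)/(\lambda e^b))^{1/2}$.
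\end{proposition}

\begin{proof}[Proof of Theorem \ref{exact}]
By Lemma \ref{record} and Theorem \ref{main}(i), it suffices to prove that $P(\cR_K)/\alpha_s$ has a limit $\Gamma_K$ for each $K$. Then $B_s/\alpha_s\to\lim_K\Gamma_K\in(0,\infty)$. Put
\[
X'=\#\{i>K:sV_i>S_i\},\qquad D_j=\#\{i>K:-S_j<sV_i-S_i\le-S_{j-1}\}\quad(1\le j\le K).
\]
Let $\mathcal D$ be the finite set of $d\in\mathbb Z_+^K$ with $d_1+\dots+d_j<j$ for all $j\le K$. On $\mathcal G$ we have $X_0=K+X'$ and $X_0-X_j=j-D_1-\dots-D_j$. Since $X'\le X_K$, \eqref{good} gives
\begin{equation}\label{RK}
P(\cR_K)=P(X'\ge s-K,\ D\in\mathcal D)+o(\alpha_s).
\end{equation}
In Steps 1 and 2 we condition on $\mathbf U=(U_1,\dots,U_K)$ and treat $S_1,\dots,S_K$ as constants.

\emph{Step 1: the joint transform.} Fix $y\in\mathbb R$ and $\theta/2>\beta_1>\dots>\beta_K>\beta_{K+1}=0$. Let $z=\theta+y/\sqrt s$. Let $f$ equal $z$ on $(0,\infty)$, $\beta_j$ on $(-S_j,-S_{j-1}]$, and $0$ elsewhere. Then $E[e^{zX'+\beta\cdot D}\mid\mathbf U]=m_{g_s}(S_K)$, where
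\[
e^{g_s(x)}=Ee^{f(sV-x)}=1+(e^z-e^{\beta_1})\Fb\Big(\frac xs\Big)+\sum_{j=1}^K(e^{\beta_j}-e^{\beta_{j+1}})\Fb\Big(\frac{x-S_j}s\Big).
\]

We apply Proposition \ref{limit} to $g_s(S_K+\cdot)$, with $b=\theta$. For all but countably many $a\in(0,\psi(\theta))$, the function $\psi(h)$ is above $a$ to the left of some $t>0$ and below $a$ to its right. Then $x_s(a)/s\to t$. There are two cases.

If $F$ is continuous at $t$, the profile is the constant $h(t)$, and $\psi(h(t))=a$.

If $t$ is an atom of $F$, then $g_s(st+\cdot)$ converges to a step function with jumps at $0,S_1,\dots,S_K$. Discard the countably many $a$ for which $\psi^{-1}(a)$ is a value of one of these step functions. For the others, $S_K+x_s(a)-st$ converges to a jump point, so the profile is a translate of the step function.

In neither case does the profile depend on $y$. Hence $m_{g_s}(S_K)/w_{g_s}(S_K)\to G(\beta)$ for some $G(\beta)>0$ that does not depend on $y$. If $F$ is continuous, $G(\beta)=G_0:=(\psi'(\theta)/(\lambda e^\theta))^{1/2}$.

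Next let $\chi(v)=\psi(\log v)$. Let $\chi_s(x)$ be the average of $\chi'$ over the interval between $e^{h_z(x/s)}$ and $e^{g_s(x)}$, interpreted as the value of $\chi'$ if the endpoints agree. The difference of these endpoints is $\sum_j(e^{\beta_j}-1)P(x-S_j<sV\le x-S_{j-1})$. By Fubini's theorem,
\[
\int_0^\infty\big[\psi(g_s(x))-\psi(h_z(x/s))\big]dx=\sum_{j=1}^K(e^{\beta_j}-1)\int F(dv)\int_{S_{j-1}}^{S_j}\chi_s(sv+x)\,dx .
\]
The integrand is bounded and converges pointwise. So the right side tends to a limit $\Lambda(\beta)$ that does not depend on $y$. If $F$ is continuous, then
\[
\Lambda(\beta)=\nu\sum_{j=1}^KU_j(e^{\beta_j}-1),\qquad \nu=\int\chi'\big(1+(e^\theta-1)\Fb(v)\big)F(dv)=\frac{\psi(\theta)}{e^\theta-1}.
\]
Finally, $\int_0^{S_K}\psi(g_s)\to S_K\psi(\theta)$ and $s\Psi(z)=s\Psi(\theta)+y\sqrt s+\sigma^2y^2/2+o(1)$. Therefore
\begin{equation}\label{joint}
e^{-s\Psi(\theta)}E\big[e^{\theta X'+y(X'-s)/\sqrt s+\beta\cdot D}\,\big|\,\mathbf U\big]\to e^{\sigma^2y^2/2}\,G(\beta)\,e^{\Lambda(\beta)-S_K\psi(\theta)} .
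\end{equation}

\emph{Step 2: a local limit.} Fix one such $\beta$. Weight the conditional law of $((X'-s)/\sqrt s,D)$ by $e^{\theta X'+\beta\cdot D-s\Psi(\theta)}$. By \eqref{joint}, the moment generating functions of these finite measures converge in a neighborhood of the origin, and the limit factorizes. So the measures converge weakly to the product of $N(0,\sigma^2)$ and a finite measure on $\mathbb Z_+^K$. We write the latter as $e^{\beta\cdot d}\mu_{\mathbf U}(d)$.

Apply Lemma \ref{fourier} with $z=\theta$ and $x=S_K$. It bounds the Fourier transforms of these measures at $(u,u')$ by $Ce^{-cu^2}$, for $|u|\le\pi\sqrt s$ and all $u'\in[-\pi,\pi]^K$. Fourier inversion and dominated convergence now give, for each fixed integer $j$ and each $d$,
\[
\frac{P(X'=s+j,\ D=d\mid\mathbf U)}{\alpha_s}\to\frac{e^{-\theta j}\mu_{\mathbf U}(d)}{\sigma\sqrt{2\pi}} .
\]
For $j\ge-K$ the left side is at most $Ce^{-\theta j}$, uniformly in $\mathbf U$, by \eqref{tailup} and $X'\le X_K$. We may therefore sum over $j\ge-K$ and $d\in\mathcal D$ and integrate over $\mathbf U$. By \eqref{RK},
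\[
\frac{P(\cR_K)}{\alpha_s}\to\Gamma_K:=\frac{e^{\theta K}E\mu_{\mathbf U}(\mathcal D)}{(1-e^{-\theta})\,\sigma\sqrt{2\pi}} .
\]

\emph{Step 3: the constant.} Let $F$ be continuous. By \eqref{joint}, $\mu_{\mathbf U}$ is $G_0e^{-S_K\psi(\theta)}$ times the product of Poisson laws with means $\nu U_j$. The factor $e^{\theta K-S_K\psi(\theta)}$ changes the law of each $U_j$ to $Q_\theta$. Thus
\[
e^{\theta K}E\mu_{\mathbf U}(\mathcal D)=G_0\,P(\hat D_1+\dots+\hat D_j<j\text{ for all }j\le K),
\]
where the $\hat D_j$ are i.i.d.\ mixed Poisson variables with mean $\nu/\psi'(\theta)$. This mean is less than one, since $\psi(\theta)\le\theta\psi'(\theta)$. For i.i.d.\ non-negative integer variables with mean less than one, the ballot theorem (Tak\'acs (1967)) states that
\[
P(\hat D_1+\dots+\hat D_j<j\text{ for all }j\ge1)=1-E\hat D_1 .
\]
Letting $K\to\infty$ gives \eqref{Gamma}.
\end{proof}

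\section{Constant Service Times}

Let $V\equiv v$. By \eqref{A}, $U$ is not constant. Here $\Psi=v\psi$, so $Q_\theta$ has mean $v$. With $a=\psi(\theta)$ we have $I^*=\theta-av$, and
\[
\{X_k\ge n\}=\{S_{k+n}-S_k<sv\}.
\]
The proofs of Theorem \ref{lower} and Lemma \ref{record} used non-constancy of $V$ only through Lemma \ref{three}. So we must prove that lemma, supply an estimator, and show that $P(\cR_K)/\alpha_s$ converges.

\subsection{Proof of Lemma \ref{three}}

The law $Q_\theta$ is non-degenerate and has all moments. By the Berry--Esseen theorem, under $Q_\theta$ the sum $S_n$ falls in any unit interval with probability at most $C/\sqrt n$. By the same theorem, it falls in $[nv-C',nv)$ with probability at least $c/\sqrt n$, if $C'$ is a large constant and $n$ is large. The likelihood ratio is $e^{aS_n-\theta n}$. This gives \eqref{taillow} and
\begin{equation}\label{BR}
P(S_n<x)\le Cn^{-1/2}e^{ax-\theta n}\qquad(n\ge1,\ x\in\mathbb R),
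\end{equation}
and \eqref{BR} gives \eqref{tailup}.

For $1\le k<s$, the event $\{X_0\ge s,X_k\ge s\}$ implies
\[
S_s-S_k<sv-(S_k+S_{s+k}-S_s)/2 .
\]
By \eqref{BR} and $s/(s-k)\le k+1$, its probability is at most $C\alpha_s\sqrt{k+1}\,r^k$. Here $r=\cL(a/2)^2/\cL(a)$, which is less than one by the Cauchy--Schwarz inequality. For $k\ge s$, the variables $1\{X_0\ge s\}$, $S_k-S_s$ and $X_k$ are independent. The corresponding terms of \eqref{pair} therefore sum to at most
\[
P(X_0\ge s)^2\sum_{k\ge s}P\big(S_k-S_s<s(v+1)\big)\le Cs\alpha_s^2 .
\]
This proves \eqref{pair}.

\subsection{The Estimator}

Replace Steps 1 and 2 of Algorithm 1 as follows. For each $i\le s$ draw two independent candidates for $U_i$ from $Q_\theta$. Fix $\delta'>0$ such that two candidates differ by at least $\delta'$ with positive probability, and call $i$ a coin if its candidates do. For every other $i$, select a candidate by a fair toss.

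Put the $M$ coins in uniformly random order. Let $\Sigma_l$ be the value of $S_s$ when the first $l$ coins take their larger candidate and the remaining coins their smaller one. Set
\[
\omega_l=\binom Ml2^{-M}e^{a\Sigma_l-\theta s}\,1\{\Sigma_l<sv\},\qquad W=\sum_{l=0}^M\omega_l .
\]
If $W=0$, output $0$. Otherwise select configuration $l$ with probability $\omega_l/W$. Then carry out Steps 3 and 4 with $\kappa=s$ and with $W$ in place of $W_1W_2$.

Choosing $l$ from the Binomial$(M,1/2)$ law would make the $U_i$ i.i.d.\ with law $Q_\theta$. Hence $\tE[Wf]=E[f;S_s<sv]$. Every $\xi_n$ vanishes off $\{S_s<sv\}$, so $Z$ is unbiased as before.

Since $\Sigma_{l+1}-\Sigma_l\ge\delta'$, a geometric sum gives $W\le Ce^{-sI^*}(M+1)^{-1/2}$. The variable $M$ is binomial with mean proportional to $s$, so $\tE W^2\le C\alpha_s^2$. The events $E_j$ for the customers beyond $s$ are independent of $W$. Therefore
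\[
\tE Z^2\le C\alpha_s^2\Big(1+\sum_{j\ge1}P(E_{j-1})/\pi'_j\Big)\le C\alpha_s^2 .
\]
The expected cost is $O(s)$. This completes the proof of Theorem \ref{main}.

\subsection{Convergence of the Prefactor}

For $n=s+j$ with $j\ge0$,
\[
\cR_K\cap\{X_0=n\}=\Big\{S_n<sv\le\min_{1\le k\le K}(S_{n+k}-S_k)\Big\}.
\]
Condition on $U_1,\dots,U_K$ and $U_{n+1},\dots,U_{n+K}$. The event then says that $S_n-S_K-sv$ lies in a bounded, possibly empty, interval $[y_1,y_2)$. The joint law of the endpoints does not depend on $s$.

For non-lattice $U$, the local limit theorem of Stone (1965) gives
\[
\sqrt n\,Q_\theta\big(S_n-nv\in[x,x')\big)\to\frac{x'-x}{\sqrt{2\pi\operatorname{Var}_{Q_\theta}U}}
\]
for all fixed $x<x'$. So the conditional probability, divided by $\alpha_s$, converges to
\[
(2\pi\operatorname{Var}_{Q_\theta}U)^{-1/2}e^{-\theta(j-K)}\int_{[y_1,y_2)}e^{ax}\,dx .
\]
By \eqref{BR} the ratio is at most $Ce^{-\theta(j-K)}$. Dominated convergence shows that $P(\cR_K)/\alpha_s$ converges. This completes the proof of Theorem \ref{exact}.

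\begin{remark}\label{lattice}
Let $U$ be uniform on $\{1,2\}$ and $V\equiv5/4$. Repeat the last computation with the lattice local limit theorem. The integral becomes a sum over $x\in[y_1,y_2)\cap(\mathbb Z-sv)$, where $y_1,y_2$ are integers. This gives $B_s/\alpha_s=(c+o(1))e^{a(\lceil sv\rceil-sv)}$, with $c>0$ by Theorem \ref{main}(i). The ratio does not converge.
\end{remark}

\appendix
\section{Technical Proofs}

\subsection{Proof of Lemma \ref{Psi}}

We have $\psi''(b)=\psi'(b)^3\operatorname{Var}_{Q_b}U$. This is at most $C/b$ for $b$ in a bounded interval, because $E[U^2e^{-aU}]\le EU/a$ and $\psi(b)\ge\lambda b$. Put $p_z=e^{z-h_z}\Fb$. Both $h_z$ and $p_z$ lie between constant multiples of $\Fb$, locally uniformly in $z>0$. We may therefore differentiate under the integral over $\{t\ge0:\Fb(t)>0\}$:
\[
\Psi'(z)=\int\psi'(h_z)p_z\,dt,\qquad \Psi''(z)=\int\big[\psi''(h_z)p_z^2+\psi'(h_z)p_z(1-p_z)\big]dt .
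\]
By \eqref{A}, $U$ and $V$ are not both constant, so $\Psi''>0$. Also $\Psi'(0+)=\rho<1$. By monotone convergence, $\Psi'(\infty)=\operatorname{ess\,sup}V/\operatorname{ess\,inf}U>1$. This gives $\theta$. Strict convexity and $\Psi(0)=0$ give $I^*>0$.\qed

\subsection{Proof of Proposition \ref{key}}

By translation it suffices to treat $x=0$. We may assume $g(0)>0$, and we drop the subscript $g$.

Suppose first that $m$ is finite everywhere. This holds if $g$ vanishes near $+\infty$, because $P(S_k\le y)\le e^{ay}\cL(a)^k$ and $\cL(\infty)=0$. Once the bound is proved for such $g$, monotone convergence shows that $m$ is finite for every admissible $g$. The whole argument then applies in general.

Put $n=e^gm$. This function is non-increasing, and it tends to $1$ at $+\infty$ by dominated convergence. It satisfies
\begin{equation}\label{renewal}
m(x)=En(x+U)=\cL(\psi(g(x)))\,n(x).
\end{equation}
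For $0\le a\le\psi(H)$ define
\[
\Phi(x,a)=E\int_0^Ue^{-a(U-y)}n(x+y)\,dy,\qquad
\Phi_1(x,a)=E\int_0^U(U-y)e^{-a(U-y)}n(x+y)\,dy ,
\]
so that $\Phi_1=-\partial_a\Phi$ for $a>0$.

\emph{Comparison with $n$.} Monotonicity gives $\Phi(x,a)\le n(x)EU$ and $\Phi_1(x,a)\le n(x)r(a)$, where
\[
r(a)=E\int_0^Uye^{-ay}\,dy,\qquad \int_0^\infty r(a)\,da=EU .
\]
Choose $\varepsilon>0$ with $P(U<\varepsilon)\le e^{-H}/2$. By \eqref{renewal},
\[
E[n(x+U);U\ge\varepsilon]\ge m(x)-\tfrac12e^{-H}n(x)\ge\tfrac12e^{-H}n(x).
\]
Keeping only $U-\varepsilon\le y\le U$ in the definition of $\Phi$, we get
\begin{equation}\label{comp}
c\,n(x)\le\Phi(x,a)\le Cn(x),\qquad 0\le\frac{\Phi_1}\Phi(x,a)\le Cr(a).
\end{equation}
The constants depend only on $H$ and the law of $U$.

\emph{An exact identity.} The function $\Phi$ is absolutely continuous in $x$, with $\partial_x\Phi=m-\cL(a)n-a\Phi$ a.e. By \eqref{renewal},
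\[
\partial_x\frac\Phi w=\frac{\big(\cL(\psi(g))-\cL(a)\big)n+\big(\psi(g)-a\big)\Phi}w .
\]
For $x\ge0$ the absolute value of the right side is at most $2EU\,n(0)\,|\psi(g(x))-a|$.

For $0<a\le\bar a:=\psi(g(0))$ put
\[
x(a)=\inf\{x\ge0:\psi(g(x))\le a\},\qquad \varphi(a)=\frac{\Phi(x(a),a)}{w(x(a))}.
\]
If $a'<a$, then $a'<\psi(g)\le a$ on $(x(a),x(a'))$. Changing first $a$ and then $x$, we find
\[
\varphi(a')-\varphi(a)=\int_{a'}^a\frac{\Phi_1(x(a),u)}{w(x(a))}\,du+O\big((a-a')(x(a')-x(a))\big).
\]
Sum this over a partition of a compact subinterval of $(0,\bar a]$, and let the mesh tend to zero. The sum of the error terms vanishes. The integrals converge, because $\Phi_1/w$ is continuous in $x$ and $x(\cdot)$ has only countably many jumps. So $\varphi$ is locally absolutely continuous, with $\varphi'(a)=-\Phi_1(x(a),a)/w(x(a))$.

As $a\downarrow0$ we have $w(x(a))\to1$, and $n(x(a)+y)\to1$ for every $y>0$. Hence $\varphi(0+)=EU=1/\lambda$. Since $x(\bar a)=0$, we conclude that
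\begin{equation}\label{identity}
\frac{\Phi(0,\bar a)}{w(0)}=\frac1\lambda\exp\Big\{-\int_0^{\bar a}\frac{\Phi_1}\Phi(x(a),a)\,da\Big\}.
\end{equation}
By \eqref{comp}, the integral lies between $0$ and $C\,EU$, and $\Phi(0,\bar a)$ lies between constant multiples of $m(0)$.\qed

\subsection{Proof of Proposition \ref{limit}}

We keep the notation above, with a subscript $s$. Suppose that $g_s(x_s+\cdot)\to\hat g$ a.e., where $\hat g=b'$ on $(x_0,\infty)$. The functions
\[
N_s(x)=n_s(x_s+x)/w_s(x_s)
\]
are non-increasing. By Proposition \ref{key} they lie between constant multiples of $\exp\{-\int_0^x\psi(g_s(x_s+u))du\}$. Helly's theorem gives subsequences along which they converge everywhere. By \eqref{renewal}, any such limit $N_\infty$ satisfies
\begin{equation}\label{local}
N_\infty(x)=e^{\hat g(x)}EN_\infty(x+U)\qquad\text{for a.e. }x .
\end{equation}

On $(x_0,\infty)$ the function $\zeta(x)=e^{\psi(b')x}N_\infty(x)$ is bounded above and away from zero. There it satisfies $\zeta(x)=\int\zeta(x+u)Q_{b'}(du)$ a.e. Extend $\zeta$ to $x\le x_0$ as its expected value at the first passage of the $Q_{b'}$-random walk above $x_0$. This gives a bounded solution of the same equation on $\mathbb R$. The theorem of Choquet and Deny (1960) says that such a solution is a.e.\ constant when the support of the step law generates a dense subgroup of $\mathbb R$. That is the case here.

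So $N_\infty(x)$ is a positive multiple of $e^{-\psi(b')x}$ for $x>x_0$. Iterating \eqref{local} until the walk passes $x_0$ determines $N_\infty$ a.e.\ on the rest of the line. Thus $\hat g$ determines $N_\infty$ up to a constant factor.

That factor cancels in $\Phi_1/\Phi$. Taking $x_s=x_s(a)$, we see that the integrand in \eqref{identity} converges for a.e.\ $a$ to a limit determined by $\hat g_a$. By \eqref{comp} the integral converges as well. If $\psi(\hat g_a)\equiv a$, then $N_\infty$ is a multiple of $e^{-ax}$, and the integrand tends to
\[
\frac{E[U^2e^{-aU}]}{2E[Ue^{-aU}]}=-\frac12\,\frac d{da}\log E[Ue^{-aU}].
\]
If this holds for a.e.\ $a$, the right side of \eqref{identity} tends to
\[
\big(E[Ue^{-\psi(b)U}]/\lambda\big)^{1/2}=\big(\lambda e^b\psi'(b)\big)^{-1/2}.
\]

Finally take $x_s=0$. Then $\hat g\equiv b$, and by monotonicity $N_\infty$ is a multiple of $e^{-\psi(b)x}$ everywhere. Hence
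\[
\frac{m_s(0)}{\Phi_s(0,\bar a_s)}\to\frac{e^{-b}}{E[Ue^{-\psi(b)U}]}=\psi'(b).
\]
Multiplying this limit by the limit of \eqref{identity} proves the proposition.\qed

\subsection{Proof of Lemma \ref{renov}}

Since $P(S_k<k/(2\lambda))\le e^{-ck}$, we have
\[
b(\ell):=\sum_{k>\ell}P(sV_k>S_k)\le2\lambda s\int_{\ell/(2\lambda s)}^\infty\Fb+Ce^{-c\ell}.
\]
In particular $b(0)\le Cs$ and $b(\ell_j)\le C2^{-j}$.

Call a customer \emph{renovating} if every customer $i$ whom he finds in the infinite-server system has $X_i<s$. These customers are accepted by every loss system that starts no later than the arrival of the oldest of them. So all such systems agree when the renovating customer arrives. The variable $X_i$ is independent of $(S_i,V_i)$. By \eqref{mgf} and Chernoff's bound, the probability that customer $0$ is not renovating is therefore at most
\[
b(0)P(X_0\ge s)\le Cse^{-sI^*}\le\tfrac12 .
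\]

Let $\ell=\ell_j$. For $0\le l<j$, let $F_l$ be the event that customer $2l\ell$ finds a customer with index in $(2l\ell,(2l+1)\ell]$ who himself found at least $s$ customers with indices at most $(2l+2)\ell$. The $F_l$ depend on disjoint blocks of the input. They are therefore independent, and each has probability at most $1/2$.

Let $E_j$ be the event that all the $F_l$ occur, or that for some $0\le i<2j$ customer $i\ell$ finds a customer with index above $(i+1)\ell$. Then
\[
P(E_j)\le2^{-j}+2jb(\ell_j)\le Cj2^{-j}.
\]
Outside $E_j$, some customer $2l\ell$ is renovating and finds only customers with indices at most $r_j$. This is the first claim. By the Borel--Cantelli lemma, $\xi_n$ is a.s.\ eventually constant.

Now extend the input to customers who arrive after time $0$. The stationary loss indicators form an ergodic sequence, being a shift-invariant function of an i.i.d.\ sequence. By the ergodic theorem, renovating customers arrive at arbitrarily late times. A sufficiently late one finds only customers who arrived after time $0$. From then on, the system started empty at time $0$ agrees with the stationary one. Its long-run fraction of losses is thus $E\xi$ almost surely.\qed

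\subsection{Proof of Lemma \ref{fourier}}

For $A,B\ge0$ not both zero,
\[
|A+Be^{\mathrm iy}|\le A+B-\frac{AB}{A+B}(1-\cos y).
\]
Take $A=F(u/s-\delta)$ and $B=e^z\Fb(u/s)$, and note that $A+B\le e^z$. With $c_0=\min\{1,(e^{3\theta/4}-e^{\theta/2})/2\}$ we obtain
\[
\big|Ee^{(f+\mathrm i\omega)(sV-u)}\big|\le e^{g(u)}-c_0(1-\cos y)F(u/s-\delta)\Fb(u/s)=:e^{g_y(u)} .
\]
We can rewrite the right side as
\[
Ee^{\min\{f(sV-u),\,\theta/2\}}+\Fb(u/s)\big[e^z-e^{\theta/2}-c_0(1-\cos y)F(u/s-\delta)\big].
\]
Both terms are non-increasing in $u$. The first is at least $1$ and the second is non-negative. So $g_y$ is $2\theta$-admissible.

Conditioning on the arrivals and applying Proposition \ref{key}, we bound the left side in the lemma by $m_{g_y}(x)\le Cw_{g_y}(x)$. Since $\psi'\ge\lambda$,
\[
\psi(g_y(u))\le\psi(g(u))-c(1-\cos y)F(u/s-\delta)\Fb(u/s).
\]
For $x\le\delta s$, the integral of $F(u/s-\delta)\Fb(u/s)$ over $u\ge x$ equals $s\int_0^\infty F(t-\delta)\Fb(t)\,dt\ge cs$. The lemma follows.\qed

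\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Blanchet, J. and Dong, J. (2015). Perfect sampling for infinite server and loss systems. \emph{Adv. Appl. Probab.} 47. arXiv:1312.4088.
\item Blanchet, J., Glynn, P. and Lam, H. (2009). Rare event simulation for a slotted time $M/G/s$ model. \emph{Queueing Systems} 63.
\item Blanchet, J. and Lam, H. (2014). Rare-event simulation for many-server queues. \emph{Math. Oper. Res.} 39, 1142--1178. arXiv:1201.3422.
\item Blanchet, J., Leder, K. and Glynn, P. (2009). Efficient simulation of light-tailed sums. In \emph{Monte Carlo and Quasi-Monte Carlo Methods 2008}. Springer.
\item Blom, J., De Turck, K. and Mandjes, M. (2016). Refined large deviations asymptotics for Markov-modulated infinite-server systems. arXiv:1608.04250.
\item Borovkov, A. A. (1984). \emph{Asymptotic Methods in Queuing Theory}. Wiley.
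\item Chen, B., Rhee, C.-H. and Zwart, B. (2016). Importance sampling of heavy-tailed iterated random functions. arXiv:1609.03182.
\item Choquet, G. and Deny, J. (1960). Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250.
\item Glynn, P. (1995). Large deviations for the infinite server queue in heavy traffic. In \emph{Stochastic Networks}, IMA Vol. Math. Appl. 71. Springer.
\item Heemskerk, M. and Mandjes, M. (2019). Exact asymptotics in an infinite-server system with overdispersed input. arXiv:1909.10263.
\item McDonald, D. (1979). On local limit theorem for integer-valued random variables. \emph{Theory Probab. Appl.} 24.
\item Pitman, J. (1997). Probabilistic bounds on the coefficients of polynomials with only real zeros. \emph{J. Combin. Theory Ser. A} 77.
\item Rhee, C.-H. and Glynn, P. (2015). Unbiased estimation with square root convergence for SDE models. \emph{Oper. Res.} 63.
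\item Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36.
\item Szechtman, R. and Glynn, P. (2002). Rare-event simulation for infinite server queues. \emph{Proc. Winter Simulation Conference}.
\item Tak\'acs, L. (1962). \emph{Introduction to the Theory of Queues}. Oxford University Press.
\item Tak\'acs, L. (1967). \emph{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley.
\end{list}}

\end{document}
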